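\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Msd}{M_{\mathrm{sd}}}
\newcommand{\Mb}{M_{\mathrm{best}}}
\newcommand{\Mw}{M_{\mathrm{worst}}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

\title{The limits of fixed curricula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
I study whether examples ordered in advance can be learned as well as examples ordered adaptively.
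A teacher sees a pool of $n$ unlabeled points and fixes their order; a learner then predicts their labels one at a time.
For quadrants in the plane, an adaptive order guarantees at most two mistakes on every pool, but on some pools every fixed order forces $\Omega(\log n)$.
This answers an open problem of Devulapalli and Hanneke (2024).
For halfspaces in dimension $d\ge3$, a gap appears on random pools.
Adaptive orders are known to achieve $O(d\log\log n)$ mistakes, whereas I show that every fixed order forces $\Omega(d\log(n/d))$.
The best fixed order therefore improves on the worst by at most a constant factor.
\end{abstract}

\section{Introduction}

Arranging examples in a suitable order can make them easier to learn \citep{Bengio}.
In online classification the gain can be large.
Learning a threshold on $n$ points takes about $\log_2n$ mistakes in a bad order and one mistake in sorted order \citep{Littlestone,GS}.
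Learning a halfspace on $n$ random points in $\R^d$ takes on the order of $d\log n$ mistakes in a random order, but only $O(d\log\log n)$ if the easiest points come first \citep{DKTZ}.

The two gains are obtained differently.
The sorted order is a fixed curriculum: it can be written down before any label is seen.
The easiest-first order is recomputed after each mistake, because which points look easy depends on what has been learned.
Is this recomputation necessary, or could a well-designed fixed order do as well?

Two versions of this question have been open.
\citet[Open Problem~1]{DH} ask whether binary classes with a constant adaptive mistake bound can have arbitrarily large fixed-order mistake bounds.
\citet{DKTZ} analyze halfspaces under worst-case, random, and adaptive orders, which leaves the best fixed order undetermined.
I settle both versions.

\paragraph{Model overview.}
A teacher (she) sees a finite pool of points but not their labels, and chooses an order.
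A learner (he) knows the pool and the order.
He predicts each label and then observes it.
Both want to minimize the number of mistakes, and neither faces computational limits.
The benchmark is a \emph{self-directed} learner, who picks each point after seeing the previous labels.

\paragraph{Main results.}
First, I consider orthants in $\R^d$.
A self-directed learner needs at most $d$ mistakes on any pool.
I construct pools on which every fixed order forces $\Omega(d\log(n/d))$ (Theorem~\ref{thm:orthants}).
It follows that for each $m\ge2$, some binary class has self-directed mistake bound $2$ and best-order mistake bound $m$ (Theorem~\ref{thm:gap}).

Second, I consider halfspaces on a uniformly random pool.
With high probability, all $n!$ orders force $\Omega(d\log(n/d))$ mistakes, even on average over a uniformly random halfspace (Theorem~\ref{thm:halfspaces}).
The bound is tight in both $d$ and $n$.
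The best published lower bound I know of for this setting is the VC dimension, $d$.

\paragraph{Related literature.}
The mistake-bound model is due to \citet{Littlestone}, self-directed learning to \citet{GRS} and \citet{GS}, and the best- and worst-order models to \citet{BEK} and \citet{BKM}.
\citet{BEK} separate best-order from self-directed learning on a particular pool.
\citet{DH} observe that this separation disappears when each mistake bound is maximized over pools.
They restore it for multiclass problems, using labels that tell the learner which order to follow.
A binary label cannot carry such a message.
My construction instead uses only two candidate orders, and makes every compromise between them costly.

For halfspaces, the closest paper is \citet{DKTZ}.
Their random-order lower bound applies a result of \citet{Long} to each prefix of the sequence, which requires the prefixes to be independent samples.
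Prefixes chosen by a teacher need not be.
\citet{KMT} study the gain from ordering in linear regression, and \citet{HMS} classify worst-order mistake rates.
Recent work studies self-directed learning with one-sided feedback \citep{DPR} and orders chosen adaptively by an adversary \citep{HS}.

My proof for halfspaces combines several existing ideas.
\citet{HKS} relate Bayesian mistakes to information gain, with a logarithmic loss that I need to avoid.
Revealing an unknown vector through Gaussian observations is the device behind stochastic localization \citep{Eldan}, and \citet{GSV} connect the information in such observations to estimation error.
The weights I give these observations are a variant of $\ell_1$ Lewis weights \citep{CP,WY}.

\paragraph{Roadmap.}
Section~\ref{sec:model} defines the mistake bounds.
Sections~\ref{sec:orthants} and~\ref{sec:halfspaces} treat orthants and halfspaces.
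Section~\ref{sec:discussion} examines the assumptions and Section~\ref{sec:conclusion} lists remaining questions.
Proofs are in Appendix~\ref{app:proofs}.

\section{Model}
\label{sec:model}

Let $\Hc$ be a class of $\{-1,+1\}$-valued functions, and let the \emph{pool} $X$ be a set of $n$ points in their domain.
An unknown target $h\in\Hc$ labels the pool.

\paragraph{Fixed orders.}
The teacher chooses an order $\sigma=(x_1,\ldots,x_n)$ of $X$.
At step $j$ the learner predicts $y_j=h(x_j)$, knowing $\sigma$ and $y_1,\ldots,y_{j-1}$.
Let $M(\Hc,\sigma)$ be the smallest number of mistakes that a deterministic learner can guarantee for all targets, and define
\[ \Mb(\Hc,X)=\min_\sigma M(\Hc,\sigma)\quad\text{and}\quad\Mw(\Hc,X)=\max_\sigma M(\Hc,\sigma). \]

\paragraph{Adaptive orders.}
Define $\Msd(\Hc,X)$ in the same way for a learner who chooses $x_j$ after seeing $y_1,\ldots,y_{j-1}$.
Following \citet{DH}, let $\Msd(\Hc)$ and $\Mb(\Hc)$ be the suprema over all finite pools.
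If $\Hc$ has VC dimension $d\le n$, then the halving algorithm \citep{Littlestone} and Sauer's lemma give
\begin{equation}
\label{eq:halving}
\Msd(\Hc,X)\le\Mb(\Hc,X)\le\Mw(\Hc,X)\le d\log_2(en/d).
\end{equation}

\paragraph{Notation.}
Logarithms are natural unless a base is shown.
The letters $c$ and $C$ denote positive absolute constants whose values may change between lines.
I write $|v|$ for the Euclidean norm, $|v|_Q=(v^\top Qv)^{1/2}$, and $\preceq$ for the positive semidefinite order.

\section{Orthants}
\label{sec:orthants}

The class $\Oc_d$ contains one function for each $a\in\R^d$, which labels $x\in\R^d$ positive if and only if $x\le a$ coordinatewise.
It has VC dimension $d$.

I begin in the plane.
Let $\pi$ be the permutation that maps $(0,1,2,3)$ to $(1,3,0,2)$.
Define $X_0=\{(1,1)\}$ and
\[ X_k=\bigcup_{u=0}^{3}\Big(X_{k-1}+4^{k-1}\big(u,\pi(u)\big)\Big). \]
The pool $X_k$ has $4^k$ points, and each coordinate takes each of the values $1,\ldots,4^k$ once.
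I call the four translates of $X_{k-1}$ its \emph{blocks}.
For an order $\sigma$ and $i\in\{1,2\}$, let $r_i(\sigma)$ be the optimal mistake bound when the target is known to be a threshold on coordinate $i$; that is, when it labels a point positive if and only if that coordinate is at most some number.

\begin{lemma}[Trade-off between coordinates]
\label{lem:tradeoff}
Every order $\sigma$ of $X_k$ satisfies $r_1(\sigma)+r_2(\sigma)\ge k+2$.
\end{lemma}

The reason is that $\pi$ has no corner: every block lies between two other blocks in one of the coordinates.
The teacher's first point therefore leaves a whole block on each side of it in that coordinate.
Whatever the learner predicts, the threshold can lie on the side that makes him wrong.

\begin{theorem}[Orthants]
\label{thm:orthants}
Let $n\ge d\ge2$.
Then $\Msd(\Oc_d)=d$, and there is a pool $X$ of $n$ points with
\[ \Mb(\Oc_d,X)\ge\frac{d}{12}\log_2\frac{8n}{d}. \]
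\end{theorem}

The value of $\Msd$ follows from the sweeping strategy used for rectangles by \citet{GS} and \citet{DH}.
The lower bound is new, and it is tight up to a constant factor by~\eqref{eq:halving}.
Restricting the domain gives the statement that \citet{DH} ask for.

\begin{theorem}[Unbounded value of adaptivity]
\label{thm:gap}
For every integer $m\ge2$, there is a finite binary class $\Hc$ with $\Msd(\Hc)=2$ and $\Mb(\Hc)=m$.
\end{theorem}

The number $2$ cannot be lowered: \citet{DH} show that $\Msd(\Hc)=1$ implies $\Mb(\Hc)=1$.

\section{Halfspaces}
\label{sec:halfspaces}

The pools in Section~\ref{sec:orthants} were built to frustrate the teacher.
For halfspaces, a typical pool suffices.
Let $\Lc_d$ be the class of functions $x\mapsto\sgn(x\cdot w)$ with $w\in\R^d$, and let $X$ consist of $n$ independent uniform points on the unit sphere.

Draw $w\sim N(0,I)$.
For a label $y$ and a $\sigma$-field $\F$, let $H(y\mid\F)$ be the conditional entropy and let
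\[ \err(y\mid\F)=\E\min\{\Pr(y=1\mid\F),\Pr(y=-1\mid\F)\} \]
be the least possible probability of mispredicting $y$.
Given the pool and the order, every learner, randomized or not, makes at least
\[ B(\sigma)=\sum_{j=1}^n\err(y_j\mid y_1,\ldots,y_{j-1}) \]
mistakes in expectation.

\begin{theorem}[Halfspaces]
\label{thm:halfspaces}
There are absolute constants $c,C>0$ such that the following holds whenever $d\ge3$ and $n\ge Cd$.
With probability at least $1-Cn^{-1/100}$ over the pool, every order $\sigma$ satisfies
\[ c\,d\log(n/d)\le B(\sigma)\le M(\Lc_d,\sigma)\le d\log_2(en/d). \]
\end{theorem}

\subsection{Information and mistakes}

The labels contain about $d\log(n/d)$ units of information, whatever their order.
A good order is one in which each mistake delivers many of these units.
To rule out such orders, I give the learner extra observations.
A \emph{hint of precision} $Q\succeq0$ is a vector $Qw+\zeta$, where $\zeta\sim N(0,Q)$ is fresh noise.
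Hints can only lower the learner's optimal error, so it is enough to prove the lower bound when he has them.

Hints supply an estimate $\hat a$ of each margin $a=x_j\cdot w$.
If the estimate has standard error $s$ and the margin has density $\lambda$ at zero, then the label is in doubt with probability about $\lambda s$.
The next lemma says that any information beyond a small multiple of $\lambda s$ is paid for in mistakes.

\begin{lemma}[Information per mistake]
\label{lem:entropy}
Let $y=\sgn(a)$, let $\hat a$ be $\F$-measurable, and suppose $b=a-\hat a\sim N(0,s^2)$.
Suppose one of $a$ and $\hat a$ is independent of $b$ and has density at most $\lambda+\beta|t|$ at each $t\in\R$.
Then for all $K\ge1$,
\[ H(y\mid\F)\le3K\err(y\mid\F)+Ce^{-K}(\lambda s+\beta s^2). \]
\end{lemma}

The hints must not make the labels uninformative.
I ensure this by giving hints that the learner could nearly have predicted from earlier labels.

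\begin{lemma}[Information left in the labels]
\label{lem:accounting}
Suppose that, given some initial information, $w$ is Gaussian with deterministic covariance $\Pi^{-1}$.
Labels and hints of deterministic precisions $Q_i$ are then revealed in a fixed sequence.
Let $\F_j$ be the information available before label $y_j$, and let $\hat w_i$ be any estimate computed before hint $i$.
Then
\[ \sum_jH(y_j\mid\F_j)\ge\frac12\log\frac{\det(\Pi+\sum_iQ_i)}{\det\Pi}-\frac12\sum_i\E|w-\hat w_i|_{Q_i}^2. \]
\end{lemma}

It remains to choose the hints.
The choice depends on whether the pool is large enough for the teacher to form tight clusters of points.

\subsection{Small pools}

Fix $\gamma\in(0,1/100]$.
Call the pool \emph{$\gamma$-spread} if $|x\cdot x'|\le\gamma$ for all distinct $x,x'\in X$, and every subset $S\subseteq X$ with $|S|\ge d/\gamma$ satisfies
\[ \sum_{x,x'\in S}(x\cdot x')^2\le(1+10\gamma)\frac{|S|^2}{d}. \]

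\begin{lemma}[Small pools are spread]
\label{lem:spread}
If $1\le\log n\le\gamma^2\sqrt d/4$, then the pool is $\gamma$-spread with probability at least $1-C/n$.
\end{lemma}

In a spread pool, every large set of labels is informative about nearly all directions.

\begin{lemma}[Labels anticipate hints]
\label{lem:anticipate}
There is an absolute constant $\gamma\in(0,1/100]$ with the following property.
Let the pool be $\gamma$-spread, and let $w=\mu+v$ with $\mu\sim N(0,(1-s^2)I)$ and $v\sim N(0,s^2I)$ independent.
If $0<s\le\gamma$ and $|S|\ge d/(\gamma s)$, then some function $\hat w$ of $\mu$ and the labels of $S$ satisfies $\E|w-\hat w|^2\le s^2d/10$.
\end{lemma}

I fix this $\gamma$ from now on.
Cutting the order into blocks of doubling length, and halving the standard error after each block, gives the first case of Theorem~\ref{thm:halfspaces}.

\begin{proposition}[Small pools]
\label{prop:small}
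If the pool is $\gamma$-spread and $n\ge Cd$, then $B(\sigma)\ge c\,d\log(n/d)$ for every order $\sigma$.
\end{proposition}

\subsection{Large pools}
\label{sec:large}

Now suppose $\log n>\gamma^2\sqrt d/4$, so that $d=O(\log^2n)$.
Throughout this subsection, $d\ge3$ and $n$ exceeds a sufficiently large absolute constant.
The teacher can now group nearly parallel points, so different targets are learned at different times and in different directions.
I respond by revealing the rough location of $w$ and tailoring the hints to it.

\subsubsection{Regular locations}

Define
\[ \theta=\tfrac1{200},\quad\eta=\tfrac1{400},\quad\nu=\theta^2/8,\qquad\rho=n^{-0.1},\quad\rho'=n^{-0.7},\quad R=n^{-1+\nu}. \]
Write $w=z+g+g'$, where the three terms are independent centered Gaussians with covariances $(1-\rho^2)I$, $(\rho^2-\rho'^2)I$, and $\rho'^2I$.
The learner is told $z$.
With $\phi$ the standard normal density, let
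\[ \lambda_j=\frac1\rho\,\phi\Big(\frac{x_j\cdot z}{\rho}\Big)\quad\text{and}\quad\lambda_j'=\frac1{\rho'}\,\phi\Big(\frac{x_j\cdot(z+g)}{\rho'}\Big). \]
These are the densities of $x_j\cdot w$ at zero given $z$ and given $(z,g)$.
In particular, $\E[\lambda'_j\mid z]=\lambda_j$.

Fix a partition of the sphere into at most $n^\theta$ \emph{cells} of diameter at most $\delta=6n^{-\theta/d}$.%
\footnote{If $\delta\ge2$, use one cell. Otherwise, use the Voronoi cells of a $(\delta/2)$-net with at most $(6/\delta)^d$ points.}
Let $J=\lfloor\theta d\rfloor+1$ and $\kappa=\sqrt{\theta/(288e)}$, and write $x_V$ for the projection of $x$ onto a subspace $V$.
Given the pool and the order, call $z$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\sum_j\lambda_j\le Cn$, and $\sum_j\lambda_jx_jx_j^\top$ has $d-1$ eigenvalues that are at least $cn/d$.
\item[(R2)] If $J\ge2$, then $\sum_j\lambda_j\mathbf 1\{|(x_j)_V|\le\kappa\delta\}\le n^{1-2\nu}$ for every subspace $V$ of dimension $J$.
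\item[(R3)] For every interval $\mathcal I\subseteq\{1,\ldots,n\}$ and every cell $U$, the matrix
\[ Z(\mathcal I,U)=\sum_{j\in\mathcal I:\,x_j\in U}(\lambda'_j-\lambda_j)x_jx_j^\top \]
satisfies $\E[\|Z(\mathcal I,U)\|_F^2\mid z]\le n^{1.97}$, where $\|\cdot\|_F$ is the Frobenius norm.
\end{enumerate}

\begin{lemma}[Regular locations]
\label{lem:regular}
For suitable constants in (R1), with probability at least $1-Cn^{-1/100}$ the pool has two properties.
First,
\begin{equation}
\label{eq:pairs}
\sum_{i\ne j}\big(1-(x_i\cdot x_j)^2\big)^{-3/4}\le n^{2.01}.
\end{equation}
Second, for every order, $z$ is regular with probability at least $1/2$.
\end{lemma}

Condition (R3) expresses the teacher's limitation.
It says that locating $w$ much more precisely barely changes how many doubtful points arrive in each period from each cell.
A self-directed learner can arrange for such changes, because he sorts the points around his current estimate.
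A fixed order cannot do so for most locations at once.

\subsubsection{Stages}

Fix a pool satisfying~\eqref{eq:pairs}, an order, and a regular $z$.
All expectations in the rest of this subsection are conditional on $z$.
I cut the order into consecutive \emph{stages} $\mathcal I_0,\mathcal I_1,\ldots$ and define matrices $P_0\preceq P_1\preceq\cdots$, starting from $P_0=R^{-2}I$.
For $j\in\mathcal I_k$, let
\[ s_j=|x_j|_{P_k^{-1}},\qquad\bar s_j=\sup\big\{|x|_{P_k^{-1}}:x\text{ is in the cell of }x_j\big\},\qquad\Delta_k=\eta\sum_{j\in\mathcal I_k}\frac{\lambda_j}{\bar s_j}x_jx_j^\top. \]
Stage $k$ is completed as soon as $\tr(P_k^{-1}\Delta_k)\ge1/2$.
Each point adds at most $\lambda_js_j\le R/\rho\le1/2$ to this trace, so
\begin{equation}
\label{eq:trace}
\tr(P_k^{-1}\Delta_k)\le1\quad\text{and}\quad\Delta_k\preceq P_k.
\end{equation}
I then set $P_{k+1}=P_k+\Delta_k+\Phi_k$, where $\Phi_k$ raises the $J-1$ smallest eigenvalues of $P_k+\Delta_k$ to the $J$th smallest and keeps the eigenvectors.
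Let $L$ be the number of completed stages.
Any remaining points form an incomplete stage $\mathcal I_L$, which also satisfies~\eqref{eq:trace}.
Define
\[ D=\log\frac{\det P_L}{\det P_0}\quad\text{and}\quad e_k=\log\frac{\det P_{k+1}}{\det(P_k+\Delta_k)}. \]

\begin{lemma}[Stages]
\label{lem:stages}
The construction has the following properties.
\begin{enumerate}
\item[(i)] $R^{-2}I\preceq P_k\preceq Cn^2I$ for each $k\le L$.
\item[(ii)] $2L/5\le D\le2L$ and $\sum_{k<L}e_k\le2\theta L$.
\item[(iii)] $c\,d\log n\le L\le Cd\log n$.
\item[(iv)] $\sum_{j\in\mathcal I_k}\lambda_js_j\le C$ for each $k<L$.
\end{enumerate}
\end{lemma}

Thus there are about $d\log n$ stages, each with a bounded expected number of doubtful labels.

\subsubsection{Hints}

The learner receives a hint of precision $P_0$ at the start.
After each completed stage $k$, he receives a hint of precision $\Delta_k$ and then one of precision $\Phi_k$.
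Let $\mu_k$ be $P_k^{-1}$ times the sum of the hints received before stage $k$.
The errors $v_k=w-\mu_k\sim N(0,P_k^{-1})$ are jointly independent of $(g,g')$.
For $j\in\mathcal I_k$, define
\[ b_j=x_j\cdot v_k\quad\text{and}\quad\xi_j=\tfrac12\big(y_j-\sgn(x_j\cdot\mu_k)\big). \]
The observable $\xi_j$ has conditional mean close to $\lambda_jb_j$, so it measures the unobserved error $b_j$ with noise.
The next lemma bounds the accumulated noise
\[ T_k=\sum_{i<k}\sum_{j\in\mathcal I_i}\frac{\xi_j-\lambda_jb_j}{\bar s_j}\,x_j. \]

\begin{lemma}[Labels as measurements]
\label{lem:noise}
For each $k\le L$, we have $\E[T_kT_k^\top]\preceq(8/\eta)P_k$.
\end{lemma}

Intuitively, the labels in stage $k$ measure the same directions as the hint of precision $\Delta_k$, and their precision is larger by a factor of order $1/\eta$.
The hints therefore contribute little of the information.

\begin{proposition}[Large pools]
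\label{prop:large}
If the pool has the two properties in Lemma~\ref{lem:regular}, then $B(\sigma)\ge c\,d\log n$ for every order $\sigma$.
\end{proposition}

\section{Discussion of assumptions}
\label{sec:discussion}

\subsection{Dimension at least three}

Theorem~\ref{thm:halfspaces} fails when $d=2$.
If the teacher lists the points around the circle, then the label changes at most twice, so repeating the previous label costs at most three mistakes.
In the proof, the sum in~\eqref{eq:pairs} has finite expectation only when $d\ge3$.

\subsection{Expected mistakes}

\citet{DKTZ} state their guarantee in terms of a failure probability $\varepsilon\le1/2$: for large $n$, their self-directed learner makes $O(d\log\log n\,\log(1/\varepsilon))$ mistakes with probability at least $1-\varepsilon$.
Theorem~\ref{thm:halfspaces} also gives a lower bound under this criterion.
Suppose that, on a pool covered by the theorem, a fixed-order learner makes at most $m$ mistakes with probability at least $1-\varepsilon$.
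Let him switch to the halving algorithm after $m+1$ mistakes.
Then
\[ c\,d\log(n/d)\le m+\varepsilon\big(1+d\log_2(en/d)\big), \]
so $m=\Omega(d\log(n/d))$ when $\varepsilon$ is a sufficiently small absolute constant.

\subsection{The teacher does not know the labels}

The teacher may use the unlabeled pool in any way, and she may randomize, because Theorem~\ref{thm:halfspaces} covers all orders simultaneously.
She may not use the target.
A teacher who knew it could encode the labels in the order, for example by listing all positive points first.

\section{Conclusion}
\label{sec:conclusion}

A fixed order cannot in general reproduce the gains from an adaptive one.
For orthants, it can turn a mistake bound that is independent of $n$ into a logarithmic one.
For halfspaces on random pools, it achieves only a constant-factor improvement on the worst order.

Two questions remain.
The constant in Theorem~\ref{thm:halfspaces} is very small, and I have not tried to optimize it, so the theorem does not determine how large a constant-factor gain a curriculum can deliver.
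I have also compared only the extremes of never and always revising the order.
The learner of \citet{DKTZ} revises it $O(d\log\log n)$ times.
The trade-off between revisions and mistakes below that number is unknown.

\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:tradeoff}}

I use induction on $k$.
A single point has $r_1=r_2=1$, which covers $k=0$.

Let $k\ge1$, and let $\sigma_u$ be the order that $\sigma$ induces on block $u$.
Each block occupies an interval of values in each coordinate.
So every threshold labeling of a block can be realized without changing the labels outside it.
A learner for $\sigma$ therefore yields a learner for $\sigma_u$, and $r_i(\sigma)\ge r_i(\sigma_u)$.

Let $m_i=\max_ur_i(\sigma_u)$.
If $m_1+m_2\ge k+2$, then we are done.
Otherwise, the induction hypothesis gives
\[ k+1\le r_1(\sigma_u)+r_2(\sigma_u)\le m_1+m_2\le k+1 \]
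for every $u$, so $r_i(\sigma_u)=m_i$ for all $u$ and $i$.

Suppose the first point of $\sigma$ lies in block $u$.
If $u\in\{1,2\}$, then blocks $0$ and $3$ lie on opposite sides of it in coordinate $i=1$.
If $u\in\{0,3\}$, then $\pi(u)\in\{1,2\}$, so blocks $2$ and $1$ lie on opposite sides of it in coordinate $i=2$.
The learner's first prediction is wrong for all thresholds in one of these two blocks, and one of those thresholds forces $m_i$ further mistakes.
Thus $r_i(\sigma)\ge m_i+1$, and $r_1(\sigma)+r_2(\sigma)\ge k+2$.
\qed

\subsection{Proof of Theorem~\ref{thm:orthants}}

A self-directed learner can proceed in $d$ phases.
In phase $i$, he takes the unlabeled points in decreasing order of coordinate $i$ and predicts $-1$ until he makes a mistake.
The mispredicted point is positive, so every remaining point has coordinate $i$ at most $a_i$.
After $d$ phases, all remaining points are positive.
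Hence $\Msd(\Oc_d)\le d$.
Equality holds because $\Oc_d$ shatters the standard basis vectors.

For the lower bound, let $m=\lfloor d/2\rfloor$ and $k=\lfloor\log_4(n/m)\rfloor$.
For each $l\le m$, place a copy of $X_k$ in coordinates $2l-1$ and $2l$, with all other coordinates zero.
Pad the pool to size $n$ with points whose coordinates all exceed $4^k$.
Consider targets $a\in[0,4^k]^d$.
The padding is always negative, and the labels in copy $l$ depend only on $(a_{2l-1},a_{2l})$.
Setting one of these two numbers to $4^k$ gives an arbitrary threshold on the other coordinate.

Fix an order.
By Lemma~\ref{lem:tradeoff}, an adversary can force at least $1+k/2$ mistakes in each copy.
The copies involve disjoint coordinates of $a$, so he can do this in all of them simultaneously.
The total is at least
\[ m\Big(1+\frac k2\Big)\ge\frac m4\log_2\frac{4n}{m}\ge\frac d{12}\log_2\frac{8n}{d}, \]
since $d/3\le m\le d/2$.
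\qed

\subsection{Proof of Theorem~\ref{thm:gap}}

By Lemma~\ref{lem:tradeoff}, $\Mb(\Oc_2,X_{2m})\ge m$.
Let $Y\subseteq X_{2m}$ be minimal with $\Mb(\Oc_2,Y)\ge m$, and let $\Hc$ be the restriction of $\Oc_2$ to the domain $Y$.
Every proper subset of $Y$ has best-order mistake bound at most $m-1$.
Appending one point to an order adds at most one mistake.
Hence $\Mb(\Hc,Y)=m$ and $\Mb(\Hc)=m$.

Theorem~\ref{thm:orthants} gives $\Msd(\Hc)\le2$.
If $Y$ were a chain in the coordinatewise order, then listing it from largest to smallest would allow the learner to make at most one mistake.
So $Y$ contains two incomparable points.
These are shattered, and therefore $\Msd(\Hc)=2$.
\qed

\subsection{Proof of Lemma~\ref{lem:entropy}}

Let $p$ be the smaller of the two conditional probabilities of $y$, let $u=|\hat a|/s$, and let $q=e^{-K-u}/2$.
By Gibbs' inequality, the entropy of a Bernoulli($p$) variable is at most
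\[ -p\log q-(1-p)\log(1-q)\le p(K+u+\log2)+e^{-K-u}\le3Kp+pu\mathbf 1\{u>K\}+e^{-K-u}. \]
The first term on the right has expectation $3K\err(y\mid\F)$.

For the second term, let $A$ be the event $y\ne\sgn(\hat a)$, so that $p\le\Pr(A\mid\F)$.
On $A$, both $|a|$ and $|\hat a|$ are at most $|b|$.
Hence $\Pr(A\mid b)\le2|b|(\lambda+\beta|b|)$, and
\[ \E[pu\mathbf 1\{u>K\}]\le\E\Big[\frac{|b|}{s}\mathbf 1\{|b|>Ks\}\,2|b|(\lambda+\beta|b|)\Big]\le Ce^{-K}(\lambda s+\beta s^2). \]

For the third term, under either hypothesis $\hat a$ has density at most $\lambda+\beta s+\beta|t|$.
So $\E e^{-u}\le2\lambda s+4\beta s^2$.
\qed

\subsection{Proof of Lemma~\ref{lem:accounting}}

Given the initial information, the mutual information between $w$ and the hints equals the first term on the right-hand side.
Including the labels cannot decrease it.
Expand the mutual information between $w$ and the combined sequence by the chain rule.
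Label $j$ contributes at most $H(y_j\mid\F_j)$.
Mutual information is at most the expected divergence from any reference law that depends only on the past.
So hint $i$ contributes at most
\[ \E\,\mathrm{KL}\big(N(Q_iw,Q_i)\,\|\,N(Q_i\hat w_i,Q_i)\big)=\tfrac12\E|w-\hat w_i|_{Q_i}^2. \]
Rearranging gives the result.
\qed

\subsection{Proof of Lemma~\ref{lem:spread}}

The hypothesis implies $\sqrt d\ge4$, and so $\gamma^2d\ge16\log n$.
Write the points as $G_i/|G_i|$ with $G_i\sim N(0,I)$ independent.
The standard bounds
\[ \Pr(|x\cdot x'|>\gamma)\le2e^{-\gamma^2d/2}\quad\text{and}\quad\Pr(|G_i|^2<(1-\gamma)d)\le e^{-\gamma^2d/4} \]
show that, with probability at least $1-C/n$, none of these events occurs for any pair or point.

Fix a set $S$ of $m\ge d/\gamma$ indices, and let $N_S=(\sum_{i,j\in S}(G_i\cdot G_j)^2)^{1/4}$.
This is the Schatten $4$-norm of the matrix with rows $G_i$, so it is a $1$-Lipschitz function of the entries.
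Moreover,
\[ \E N_S^4=m(d^2+2d)+m(m-1)d\le(1+2\gamma)m^2d. \]
A $1$-Lipschitz function of standard Gaussians exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ \citep{BLM}.
Take $t=2\sqrt{m\log n}\le\gamma(m^2d)^{1/4}$.
A union bound shows that, with probability at least $1-\sum_{m\ge1}n^mn^{-2m}\ge1-2/n$, all such $S$ satisfy $N_S^4\le(1+2\gamma)(1+\gamma)^4m^2d$.
Dividing by $(1-\gamma)^2d^2$ gives at most $(1+10\gamma)m^2/d$.
\qed

\subsection{Proof of Lemma~\ref{lem:anticipate}}

Let $m=|S|$, $\xi_x=\frac12(\sgn(x\cdot w)-\sgn(x\cdot\mu))$, and $T=\sum_{x\in S}\xi_xx$.
Since $v$ is independent of $\mu$ and $\E[v\mid w]=s^2w$, we have $\E[T\cdot v]=ms^2/\sqrt{2\pi}$.

The signs of two centered Gaussians with correlation $t$ have covariance $(2/\pi)\arcsin t$.
So with $t=x\cdot x'$ and $\tau=\sqrt{1-s^2}$,
\[ \E[\xi_x\xi_{x'}]=\frac{\arcsin t-\arcsin(\tau t)}{\pi}. \]
If $x=x'$, then this equals $(\arcsin s)/\pi\le s/2$.
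Otherwise $|t|\le\gamma$, and
\[ t\,\E[\xi_x\xi_{x'}]\le\frac{(1-\tau)t^2}{\pi\sqrt{1-\gamma^2}}\le(1+C\gamma)\frac{s^2t^2}{2\pi}. \]
Because the pool is spread and $ms\ge d/\gamma$,
\[ \E|T|^2\le\frac{ms}2+(1+C\gamma)\frac{s^2m^2}{2\pi d}\le(1+C'\gamma)\frac{s^2m^2}{2\pi d} \]
for an absolute constant $C'$.
The best deterministic scalar $\alpha$ therefore satisfies
\[ \E|v-\alpha T|^2=s^2d-\frac{(\E[T\cdot v])^2}{\E|T|^2}\le C'\gamma s^2d. \]
Take $\hat w=\mu+\alpha T$ and $\gamma\le1/(10C')$.
\qed

\subsection{Proof of Proposition~\ref{prop:small}}

Let $A=\lceil1/\gamma\rceil$, $k_0=\lceil\log_2A\rceil$, and $k_1=\lfloor\log_2(n/(Ad))\rfloor$.
If $n\ge Cd$ with $C$ large, then $k_1-k_0\ge c\log(n/d)$.
Cut an initial segment of the order into consecutive blocks of sizes $Ad2^k$ for $k_0\le k<k_1$.

Give an initial hint of precision $(4^{k_0}-1)I$, and a hint of precision $3\cdot4^kI$ after block $k$.
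Given only the hints that precede block $k$, the vector $w$ is Gaussian with covariance $4^{-k}I$ and some mean $\mu_k$, and $w-\mu_k$ is independent of $\mu_k$.
Lemma~\ref{lem:anticipate} with $s=2^{-k}$ gives an estimate with mean squared error at most $4^{-k}d/10$, computable at the end of block $k$.
By Lemma~\ref{lem:accounting}, the labels in the blocks satisfy
\[ \sum_jH(y_j\mid\F_j)\ge(k_1-k_0)\,d\,\Big(\log2-\frac3{20}\Big)\ge\frac{(k_1-k_0)d}{2}. \]
Now apply Lemma~\ref{lem:entropy} to each $j$ in block $k$, with $\hat a=x_j\cdot\mu_k$, $s=2^{-k}$, $\lambda=1$, and $\beta=0$.
Summing gives
\[ \sum_jH(y_j\mid\F_j)\le3KB(\sigma)+Ce^{-K}A(k_1-k_0)d. \]
Choose the absolute constant $K$ so that $Ce^{-K}A\le1/4$.
Then $B(\sigma)\ge(k_1-k_0)d/(12K)$.
\qed

\subsection{Proof of Lemma~\ref{lem:regular}}

If $x$ is uniform on the sphere, then its inner product with a fixed unit vector has density $f(t)=f(0)(1-t^2)^{(d-3)/2}$ on $[-1,1]$, where $c\sqrt d\le f(0)\le C\sqrt d$.
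So $\int(1-t^2)^{-3/4}f(t)\,dt\le C$ uniformly in $d\ge3$.
By Markov's inequality, \eqref{eq:pairs} fails with probability at most $Cn^{-1/100}$.

\paragraph{Condition (R1).}
Markov's inequality applied to $|z|^2$ and $|z|^{-2}$ shows that $d/100\le|z|^2\le100d$ with probability at least $0.9$.
Fix such a $z$ and let the pool be random.
Write a uniform point as $x=tz/|z|+\sqrt{1-t^2}\,u$, where $u$ is a uniform unit vector in $z^\perp$ independent of $t$.
Let $\lambda=\phi(t|z|/\rho)/\rho$.
Then $\E\lambda\le f(0)/|z|\le C$ and $\E\lambda^2\le C/\rho$.
Integrating over $|t|\le\rho/|z|$ gives $\E[\lambda(1-t^2)]\ge c$.
By symmetry, $\E[\lambda xx^\top]$ acts on $z^\perp$ as multiplication by $\E[\lambda(1-t^2)]/(d-1)\ge c/d$.

Both sums in (R1) have mean squared deviation at most $n\E\lambda^2\le Cn^{1.1}$, measured in Frobenius norm for the matrix.
So both are within $n^{0.6}$ of their means with probability at least $1-Cn^{-0.1}$.
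This gives (R1), since $d=O(\log^2n)$.

\paragraph{Condition (R2).}
Keep $z$ fixed, suppose $J\ge2$, and let $V$ have dimension $J$.
Then $V\cap z^\perp$ contains a subspace $V'$ of dimension $J-1\ge\theta d/2$.
If $|t|>1/2$, then $\lambda\le1/n$.
If $|t|\le1/2$ and $|x_V|\le\kappa\delta$, then $|u_{V'}|\le2\kappa\delta$.
By \citet[Lemma~2.2]{DG},
\[ \Pr\Big(|u_{V'}|^2\le\beta\,\frac{J-1}{d-1}\Big)\le(e\beta)^{(J-1)/2}\quad\text{for }0<\beta<1. \]
Take $\beta=4\kappa^2\delta^2(d-1)/(J-1)$.
The definitions of $\kappa$ and $\delta$ give $e\beta\le n^{-2\theta/d}$, so the probability is at most $n^{-\theta^2/2}=n^{-4\nu}$.
Thus the sum in (R2) has expectation at most $Cn^{1-4\nu}$ for each $V$.

The sets $\{x:|x_V|\le\kappa\delta\}$ are sublevel sets of quadratic forms, so their VC dimension is at most $d^2+1$.
Symmetrization, Sauer's lemma, and the maximal inequality for Rademacher sums \citep{BLM} bound the expected maximum deviation over $V$ by
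\[ C\sqrt{n\,\E\lambda^2\,(d^2+1)\log n}\le n^{0.55+o(1)}. \]
With probability at least $1-n^{-0.04}$, the maximum deviation is at most $n^{0.6}$ and (R2) holds.

Conditions (R1) and (R2) do not involve the order.
By Fubini's theorem and Markov's inequality, with probability at least $1-Cn^{-0.04}$ the pool is such that they both hold for a set of $z$ with probability at least $0.8$.

\paragraph{Condition (R3).}
Now fix a pool satisfying~\eqref{eq:pairs} and an order, and let $z$ be random.
Let $t=x_i\cdot x_j$.
The expectation $\E[\lambda_i\lambda_j]$ is the density at the origin of $(x_i\cdot z+\rho G,\,x_j\cdot z+\rho G')$, where $G$ and $G'$ are independent standard normals.
This pair has unit variances and correlation $(1-\rho^2)t$.
The same reasoning applies to $\lambda'$, so
\[ \Gamma_{ij}:=\E[(\lambda'_i-\lambda_i)(\lambda'_j-\lambda_j)]=\frac{1}{2\pi}\Big[\big(1-(1-\rho'^2)^2t^2\big)^{-1/2}-\big(1-(1-\rho^2)^2t^2\big)^{-1/2}\Big]\ge0. \]
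We have $\Gamma_{jj}\le1/\rho'$.
For $i\ne j$, the mean value theorem gives
\[ \Gamma_{ij}\le\min\big\{(1-t^2)^{-1/2},\ \rho^2(1-t^2)^{-3/2}\big\}\le\rho^{1/2}(1-t^2)^{-3/4}. \]
So $\sum_{i,j}\Gamma_{ij}\le2n^{1.96}$ by~\eqref{eq:pairs}.

The expectation $\E\|Z(\mathcal I,U)\|_F^2$ is at most the sum of $\Gamma_{ij}$ over the pairs of indices that appear in $Z(\mathcal I,U)$.
Each pair lies in $O(\log n)$ dyadic intervals and at most one cell.
By Markov's inequality, with probability at least $0.9$ over $z$,
\[ \sum_{\mathcal I\text{ dyadic}}\ \sum_U\E\big[\|Z(\mathcal I,U)\|_F^2\mid z\big]\le Cn^{1.96}\log n. \]
Every interval is a disjoint union of $O(\log n)$ dyadic intervals, so (R3) follows from the Cauchy--Schwarz inequality.
Altogether, $z$ is regular with probability at least $0.7$.
\qed

\subsection{Proof of Lemma~\ref{lem:stages}}

Let $\ell_k$ and $\Lambda_k$ be the smallest and largest eigenvalues of $P_k$.
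By construction, $\ell_k$ has multiplicity at least $J$.

(i) Adding $\Phi_k$ does not change the largest eigenvalue, and $\bar s_j\ge\Lambda_k^{-1/2}$ for $j\in\mathcal I_k$.
So $\Lambda_{k+1}\le\Lambda_k+\sqrt{\Lambda_k}\sum_{j\in\mathcal I_k}\lambda_j$, which implies $\sqrt{\Lambda_{k+1}}\le\sqrt{\Lambda_k}+\sum_{j\in\mathcal I_k}\lambda_j$.
By (R1), $\sqrt{\Lambda_k}\le R^{-1}+Cn\le C'n$.
The lower bound holds because $P_k\succeq P_0$.

(ii) For $Q\succeq0$, we have $\log(1+\tr Q)\le\log\det(I+Q)\le\tr Q$.
So in a completed stage, adding $\Delta_k$ raises the log-determinant by between $\log(3/2)>2/5$ and $1$.
Thus $2L/5\le D\le L+\sum_ke_k$.
Adding $\Phi_k$ raises $J-1\le\theta d$ eigenvalues from at least $\ell_k$ to $\ell_{k+1}$, so
\[ \sum_{k<L}e_k\le\theta d\log(\ell_L/\ell_0)\le\theta D. \]
It follows that $D\le L/(1-\theta)\le2L$ and $\sum_ke_k\le2\theta L$.

(iii) Part (i) gives $D\le Cd\log n$.
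Conversely, \eqref{eq:trace} and $\bar s_j\le R$ give
\[ 2P_L\succeq P_L+\Delta_L\succeq R^{-2}I+\frac\eta R\sum_{j=1}^n\lambda_jx_jx_j^\top. \]
By (R1), $D\ge(d-1)\log(c\eta n^\nu/d)-d\log2\ge c'd\log n$.
Now use part (ii).

(iv) For $j\in\mathcal I_k$, the triangle inequality gives $\bar s_j\le s_j+\delta/\sqrt{\ell_k}$.
Call $j$ \emph{exceptional} if $s_j<\kappa\delta/\sqrt{\ell_k}$.
The other indices have $\bar s_j\le(1+1/\kappa)s_j$, so by~\eqref{eq:trace} they contribute at most
\[ (1+1/\kappa)\sum_{j\in\mathcal I_k}\lambda_js_j^2/\bar s_j\le(1+1/\kappa)/\eta. \]
If $J\ge2$, then let $V$ be a $J$-dimensional subspace on which $P_k$ has eigenvalue $\ell_k$.
Since $s_j\ge|(x_j)_V|/\sqrt{\ell_k}$, every exceptional index has $|(x_j)_V|\le\kappa\delta$.
By (R2), these indices contribute at most $Rn^{1-2\nu}\le1$.
If $J=1$, then $d<1/\theta$ and $\delta\le6n^{-8\nu}$.
Part (i) gives $s_j\sqrt{\ell_k}\ge\sqrt{\ell_k/\Lambda_k}\ge cn^{-\nu}>\kappa\delta$, so no index is exceptional.
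\qed

\subsection{Proof of Lemma~\ref{lem:noise}}

Fix a unit vector $u$, and let $\alpha_j=(u\cdot x_j)/\bar s_j$ and $f_j=\xi_j-\lambda'_jb_j$.
Lemma~\ref{lem:stages}(i) gives $|\alpha_j|\le1/\bar s_j\le Cn$.
With sums running over the stages before $k$,
\begin{equation}
\label{eq:split}
u\cdot T_k=\sum_j\alpha_jf_j+\sum_j\alpha_j(\lambda'_j-\lambda_j)b_j.
\end{equation}

\paragraph{The second sum.}
The weight $1/\bar s_j$ is constant over the indices in a given stage $i$ and cell $U$.
Those indices contribute this weight times $u^\top Z(\mathcal I_i,U)v_i$.
The vector $v_i$ is independent of $Z(\mathcal I_i,U)$ and has covariance at most $R^2I$.
By (R3), Lemma~\ref{lem:stages}(iii), and Minkowski's inequality, the second sum has root mean square at most
\[ L\cdot n^\theta\cdot Cn\cdot R\cdot n^{0.985}\le n^{0.99+\nu+o(1)}=o(R^{-1}). \]

\paragraph{Diagonal terms of the first sum.}
The margin $x_j\cdot w$ is independent of $b_j\sim N(0,s_j^2)$, and its density at $t$ is at most $\lambda_j+|t|/\rho^2$.
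Also, $\xi_j=\sgn(b_j)$ if the margin lies between $0$ and $b_j$, and $\xi_j=0$ otherwise.
Hence $\E\xi_j^2\le\lambda_js_j+R^2/\rho^2$.
Since $\lambda_j'\le1/\rho'$ and $s_j\le R\le\rho'$, we have $\E(\lambda'_jb_j)^2\le\lambda_js_j$.
Therefore
\[ \sum_j\alpha_j^2\,\E f_j^2\le4\sum_j\frac{\lambda_j(u\cdot x_j)^2}{\bar s_j}+\frac{Cn^3R^2}{\rho^2}=\frac4\eta\sum_{i<k}u^\top\Delta_iu+o(R^{-2}). \]

\paragraph{Off-diagonal terms of the first sum.}
Let $i\ne j$ and $t=x_i\cdot x_j$, and condition on $g'$ and all the hint noise.
The pair $(W_i,W_j)=(x_i\cdot(z+g),\,x_j\cdot(z+g))$ is Gaussian with variances $\rho^2-\rho'^2$ and correlation $t$.
So its density $q$ satisfies
\[ \sup q\le C\rho^{-2}(1-t^2)^{-1/2}\quad\text{and}\quad\sup|\nabla q|\le C\rho^{-3}(1-t^2)^{-1}. \]
We can write $f_j=b_j(\psi_j-\psi)(W_j)$, where $\psi$ is the $N(0,\rho'^2)$ density and $\psi_j$ is the uniform density on the interval between $-x_j\cdot g'$ and $b_j-x_j\cdot g'$.
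The conditional expectation of $f_if_j$ is then
\[ b_ib_j\iint(\psi_i-\psi)(a)\,(\psi_j-\psi)(a')\,q(a,a')\,da\,da'. \]
The integral is at most $4\sup q$ in absolute value.
It is also unchanged if $q$ is replaced by $q-q(0,0)$, so it is at most $CY\sup|\nabla q|$, where
\[ Y=|b_i|+|b_j|+|x_i\cdot g'|+|x_j\cdot g'|+\rho'. \]
Take the geometric mean of the two bounds and remove the conditioning.
Since $\E Y\le C\rho'$ and $\E[b_i^2b_j^2]\le3R^4$, the Cauchy--Schwarz inequality gives
\[ |\E f_if_j|\le CR^2\rho'^{1/2}\rho^{-5/2}(1-t^2)^{-3/4}=CR^2n^{-0.1}(1-t^2)^{-3/4}. \]
By~\eqref{eq:pairs}, the off-diagonal terms total at most $Cn^2R^2n^{1.91}=Cn^{1.91+2\nu}=o(R^{-2})$.

Substituting the three bounds into~\eqref{eq:split} gives, for large $n$,
\[ \E(u\cdot T_k)^2\le\frac8\eta\sum_{i<k}u^\top\Delta_iu+R^{-2}\le\frac8\eta\,u^\top P_ku, \]
as required.
\qed

\subsection{Proof of Proposition~\ref{prop:large}}

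Fix an order and condition on a regular $z$.
Let $\F_j$ contain $z$ and all labels and hints that precede $y_j$.
Sums over $j$ run over the completed stages.
I apply Lemma~\ref{lem:accounting}, with the first hint as the initial information.
Then $\Pi=P_0+\rho^{-2}I$, and by Lemma~\ref{lem:stages}(ii) the determinant term is at least
\begin{equation}
\label{eq:total}
\frac D2-\frac d2\log\Big(1+\frac{R^2}{\rho^2}\Big)\ge\frac L5-1.
\end{equation}

\paragraph{Hints of precision $\Phi_k$.}
Estimate $w$ by $(P_k+\Delta_k)^{-1}$ times the sum of the earlier hints.
This estimate has error covariance $(P_k+\Delta_k)^{-1}$.
By~\eqref{eq:trace}, the $J$ smallest eigenvalues of $P_k+\Delta_k$ are within a factor of two of each other.
So adding $\Phi_k$ multiplies each eigenvalue by a factor $1+r$ with $r\in[0,1]$.
Summing the inequalities $r/2\le r/(1+r)\le\log(1+r)$ over the eigenvalues gives
\begin{equation}
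\label{eq:flatten}
\tfrac12\tr\big(\Phi_k(P_k+\Delta_k)^{-1}\big)\le\tr\big(\Phi_kP_{k+1}^{-1}\big)\le e_k.
\end{equation}
These hints therefore subtract at most $\sum_ke_k$ in Lemma~\ref{lem:accounting}.

\paragraph{Hints of precision $\Delta_k$.}
Let $N_k=P_0+\sum_{i<k}\Phi_i$.
The first hint and the hints of precisions $\Phi_0,\ldots,\Phi_{k-1}$ sum to $N_kw+\zeta_k$, where $\zeta_k\sim N(0,N_k)$.
Define
\[ \hat w_k=P_k^{-1}\bigg(N_kw+\zeta_k+\sum_{i<k}\Big(\Delta_i\mu_i+\eta\sum_{j\in\mathcal I_i}\frac{\xi_j}{\bar s_j}x_j\Big)\bigg), \]
which the learner can compute before stage $k$.
Since $\Delta_i\mu_i=\Delta_iw-\eta\sum_{j\in\mathcal I_i}\lambda_jb_jx_j/\bar s_j$, we have
\[ \hat w_k-w=P_k^{-1}(\zeta_k+\eta T_k). \]
The inequality $|a+b|_Q^2\le2|a|_Q^2+2|b|_Q^2$, Lemma~\ref{lem:noise}, and~\eqref{eq:trace} give
\[ \tfrac12\E|w-\hat w_k|_{\Delta_k}^2\le\tr\big(P_k^{-1}\Delta_kP_k^{-1}N_k\big)+8\eta. \]
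Because $\Delta_k\preceq P_k$,
\[ P_k^{-1}\Delta_kP_k^{-1}\preceq2\big(P_k^{-1}-(P_k+\Delta_k)^{-1}\big)\preceq2\big(P_k^{-1}-P_{k+1}^{-1}\big). \]
Sum over $k<L$, telescoping separately for each summand of $N_k$.
By~\eqref{eq:flatten},
\[ \sum_{k<L}\tr\big(P_k^{-1}\Delta_kP_k^{-1}N_k\big)\le2\tr(P_0P_0^{-1})+2\sum_{i<L}\tr(\Phi_iP_{i+1}^{-1})\le2d+2\sum_{i<L}e_i. \]

\paragraph{Counting mistakes.}
By Lemma~\ref{lem:stages}(ii), all the hints together subtract at most
\[ 2d+3\sum_ke_k+8\eta L\le2d+(6\theta+8\eta)L=2d+\frac L{20}. \]
Combining this with~\eqref{eq:total} and Lemma~\ref{lem:stages}(iii) gives $\sum_jH(y_j\mid\F_j)\ge L/10$ for large $n$.

Now apply Lemma~\ref{lem:entropy} to each $j\in\mathcal I_k$, with $\hat a=x_j\cdot\mu_k$, $s=s_j$, $\lambda=\lambda_j$, and $\beta=\rho^{-2}$.
Lemma~\ref{lem:stages}(iv) and $nR^2/\rho^2\le1$ give
\[ \frac L{10}\le3K\sum_j\err(y_j\mid\F_j)+Ce^{-K}L. \]
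Choose the absolute constant $K$ so that $Ce^{-K}\le1/20$.
Then, conditional on any regular $z$,
\[ \sum_j\err(y_j\mid\F_j)\ge\frac{L}{60K}\ge c\,d\log n. \]
The location $z$ is regular with probability at least $1/2$, and withholding $z$ and the hints cannot lower the optimal error.
Hence $B(\sigma)\ge(c/2)\,d\log n$.
\qed

\subsection{Proof of Theorem~\ref{thm:halfspaces}}

An average over targets is at most the worst case, so $B(\sigma)\le M(\Lc_d,\sigma)$.
The upper bound is~\eqref{eq:halving}.

For the lower bound, we may assume that $n$ exceeds any given absolute constant, since enlarging $C$ makes the claim vacuous for smaller $n$.
If $\log n\le\gamma^2\sqrt d/4$, then apply Lemma~\ref{lem:spread} and Proposition~\ref{prop:small}.
Otherwise, apply Lemma~\ref{lem:regular} and Proposition~\ref{prop:large}, and use $\log n\ge\log(n/d)$.
\qed

\end{document}
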